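\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\operatorname{\mathbf{E}}}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\Alive}{\textnormal{\textsc{Alive}}}
\newcommand{\one}{\mathbf{1}}

\title{A Simple $0.57$-Approximation of Maximum Matching\\
in Sublinear $n^{1.5}$ Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mahabadi, Roghani and Tarnawski showed that the maximum matching size of an
$n$-vertex graph can be estimated within a factor of $0.5109$ in
$\Ot(n\sqrt n)$ time. We give a short proof of their theorem, which also
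raises the factor to any constant below $4/7\approx0.571$.

The algorithm runs one random elimination process twice and counts the
eliminated vertices. A single argument covers general graphs and both standard
query models. It relies only on Edmonds' matching polytope theorem and a
Chernoff bound.
\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a simple graph on $n\ge2$ vertices, and let $\mu$ be the
largest number of pairwise disjoint edges in $G$. We want to estimate $\mu$ in
much less than the $\Theta(n^2)$ time that reading $G$ may take. The graph is
presented in one of two ways.
\begin{itemize}
\item \textbf{Adjacency list oracle.} A query $(v,i)$ returns the $i$-th
neighbor of $v$, or reports that $v$ has fewer than $i$ neighbors.
\item \textbf{Adjacency matrix oracle.} A query $(u,v)$ tells whether $uv\in E$.
\end{itemize}

Work on this problem began with graphs of bounded degree
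\cite{PR07,NO08,YYI09}. For arbitrary graphs, Behnezhad \cite{Beh21} reached
the factor $1/2-\eps$ in $\Ot(n)$ time. Later algorithms exceeded $1/2$ by a
tiny constant in $n^{1+\eps}$ time \cite{BRRS23}, or by a large one in slightly
subquadratic time \cite{BRR23,BKS23a,BKS23b}. Mahabadi, Roghani and Tarnawski
\cite{MRT25} then obtained the factor $0.5109$ in $\Ot(n\sqrt n)$ time.

Their proof balances two different estimates and draws on several substantial
results: the greedy matching oracle of \cite{Beh21}, a per-vertex bound on its
queries \cite{MRTV25}, two analyses of a two-pass matching algorithm
\cite{BKSW23,ABR24}, and a local $(1-\eps)$-approximation algorithm
\cite{LRY17}. The matrix model is handled by a further reduction.

\paragraph{Our results.}
We prove both main theorems of \cite{MRT25}, with a better constant and without
any of these ingredients.

\begin{theorem}\label{thm:list}
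For every constant $\delta>0$ there is an algorithm with adjacency list access
that, with high probability, runs in $\Ot(n\sqrt n)$ time and returns
$\widetilde\mu$ with $(\frac47-\delta)\mu\le\widetilde\mu\le\mu$. In
particular, the factor $0.57$ is achievable.
\end{theorem}

\begin{theorem}\label{thm:matrix}
There is an algorithm with adjacency matrix access that, with high probability,
runs in $\Ot(n\sqrt n)$ time and returns $\widetilde\mu$ with
$\frac47\mu-o(n)\le\widetilde\mu\le\mu$.
\end{theorem}

\paragraph{Related work.}
The closest work is \cite{MRT25}, from which we keep the plan of nesting two
local oracles after reducing degrees to $\sqrt n$. The idea of finding a vertex
cover and then matching across its boundary with unequal capacities comes from
streaming and dynamic algorithms \cite{KN21,BKSW23,Beh23}.

Our first phase is Pitt's vertex cover algorithm \cite{Pit85} with the edges in
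random order. Our second phase is the random greedy maximal independent set
(MIS) algorithm. Veldt \cite{Vel24} showed that the complement of this set is a
$2$-approximate vertex cover in expectation, and matchings are extracted from
it in \cite{ABKNS25,McG26}. That a prefix of the MIS algorithm reduces degrees
is well known \cite{BFS12}, and its sublinear simulation is studied in
\cite{MRTV26}. The recursive oracle we use is that of Nguyen and Onak
\cite{NO08}. Lemma~\ref{lem:calls} is a version of the query bound of Yoshida,
Yamamoto and Ito \cite{YYI09}, and its proof adapts the potential argument of
Dalirrooyfard, Makarychev and Mitrovi\'c \cite{DMM24,DMM26}. Our contribution
is the combination of the two phases, together with the observation that it
satisfies the odd-set constraints (Lemma~\ref{lem:upper}).

\paragraph{Paper organization.}
Section~\ref{sec:overview} explains the ideas and Section~\ref{sec:prelim}
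fixes notation. Section~\ref{sec:alg} presents and analyzes the algorithm.
Sections~\ref{sec:mult} and~\ref{sec:matrix} deduce the two theorems.

\section{Technical Overview}\label{sec:overview}

Our algorithm builds no matching. It builds two random vertex covers: a cover
$C$ of $G$, and a cover $D$ of the edges between $C$ and $V\setminus C$. Every
edge then has two endpoints in $C$, or one in $C$ and at least one in $D$.
Hence $|C|+|D|\ge2\mu$. We choose the covers so that
$\E|C|+\E|D|\le\frac72\mu$. Scaling by $2/7$ gives a $4/7$-approximation.

\paragraph{Challenge (1): odd cycles.}
Both covers come from a process in which vertices kill their neighbors at
random. The killing probabilities form a fractional matching, but in a general
graph this alone does not give a lower bound on $\mu$. We therefore choose the
second phase so that a vertex that kills is never killed. The odd-set
constraints then follow in a few lines, and no augmenting paths are needed.

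\paragraph{Challenge (2): the cost of nesting.}
Deciding whether a vertex lies in $C$ costs about $n$, so the second phase can
afford about $\sqrt n$ such tests. In \cite{MRT25}, degrees are reduced by an
explicit matching, and this splits the analysis into two cases. We instead run
the first $O(\sqrt n)$ steps of the \emph{second} phase explicitly. This lowers
the relevant degrees to $\sqrt n$ and leaves the outcome unchanged, so there is
only one case.

\paragraph{Challenge (3): biased queries.}
The outer oracle might keep asking about vertices on which the inner oracle is
slow. Lemma~\ref{lem:calls} bounds the expected number of calls at each
individual vertex. The same lemma serves both phases and both query models.

\section{Preliminaries}\label{sec:prelim}

Fix $0<\eps\le1/10$ and put $T=\ln(1/\eps)$. The notation $\Ot$ hides factors
polynomial in $\log n$ and $1/\eps$. We will take $\eps$ to be constant or of
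order $1/\log n$.

To treat both oracles at once, we give each vertex $v$ a \emph{row} of
$\ell(v)$ cells, each readable with one query. Every neighbor of $v$ occupies
exactly one cell, and the other cells are blank. In the list model
$\ell(v)=\deg(v)$, and binary search finds all degrees in $O(n\log n)$ time. In
the matrix model $\ell(v)=n$. Put
\[
\lambda=1+\frac1n\sum_{v\in V}\ell(v)\le n+1 .
\]

For $x\in\mathbb R^E$, let $|x|$ be the sum of $x$ over all edges, $x(v)$ the
sum over the edges at $v$, and $x(S)$ the sum over the edges with both
endpoints in $S\subseteq V$.

\begin{proposition}[Edmonds \cite{Edm65}]\label{prop:edmonds}
Suppose that $x\ge0$, that $x(v)\le1$ for every vertex $v$, and that
$2x(S)\le|S|-1$ for every $S\subseteq V$ of odd size at least $3$. Then $x$ is
a convex combination of matchings, and so $|x|\le\mu$.
\end{proposition}

\begin{proposition}[Chernoff bound]\label{prop:chernoff}
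If $Y$ is a sum of independent $[0,1]$-valued random variables and $B\ge\E Y$,
then $\Pr[\,|Y-\E Y|>\eps B\,]\le2e^{-\eps^2B/3}$.
\end{proposition}

A \emph{clock} rings at the times of a rate-one Poisson process on $[0,T]$.
Among $N$ independent clocks, almost surely no two ring together. Their rings
form a Poisson process of rate $N$, in which each ring belongs to an
independent, uniformly random clock. We treat ring times as real
numbers.\footnote{Ring times are generated as sums of exponential gaps and are
then only compared. With high probability, the polynomially many ring times and
the fixed thresholds are pairwise $n^{-O(1)}$ apart, so $O(\log n)$ bits of
precision suffice.}

\section{Algorithm for General Graphs}\label{sec:alg}

\subsection{Two-Phase Elimination Algorithm}

The \emph{elimination process} takes a graph and a set $A$ of nodes that are
initially alive. All other nodes are dead from the start. Each edge $uv$ gives
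two arcs, $u\to v$ and $v\to u$, and independent clocks are assigned in one of
two ways:
\begin{itemize}
\item \emph{private clocks}: every arc has its own clock;
\item \emph{shared clocks}: every node has a clock, used by all arcs leaving it.
\end{itemize}
Whenever the clock of $u\to v$ rings while $u$ and $v$ are both alive, $u$
\emph{kills} $v$, and $v$ stays dead. In both versions, the arcs entering a
node have distinct clocks.

\begin{lemma}\label{lem:sym}
For every edge $uv$, we have $\Pr[u\text{ kills }v]=\Pr[v\text{ kills }u]$.
Also, the probability that $u$ and $v$ are both alive at time $T$ is at most
$\eps$.
\end{lemma}
\begin{proof}
Let $N$ be the number of clocks. Given the past, each of the two kills happens
at the next ring with probability $1/N$ if $u$ and $v$ are both alive, and with
probability $0$ otherwise. Each kill happens at most once, so summing over the
rings proves the first claim. If both nodes are alive at time $T$, then the
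clock of $u\to v$ never rang, an event of probability $e^{-T}=\eps$.
\end{proof}

We run the process twice, with independent clocks.

\paragraph{Phase 1.}
Use the graph $G$, private clocks, and $A=V$. Let $C$ be the set of killed
vertices.

\paragraph{Phase 2.}
Let $H$ have three copies $v_0,v_1,v_2$ of each $v\in V$, with $u_0$ adjacent
to $v_1$ and $v_2$ whenever $u$ and $v$ are adjacent in $G$. Use the graph $H$,
shared clocks, and
\[
A=\{v_0:v\in C\}\cup\{v_1,v_2:v\notin C\}.
\]
Let $D$ be the set of vertices that have a killed copy. We say that $u$ kills
$v$ in Phase~2 if a copy of $u$ kills a copy of $v$.

\medskip
For $v\notin C$, the twins $v_1$ and $v_2$ have the same neighbors, so they can
only be killed together, by the same node. Phase~2 therefore has the following
properties.
\begin{enumerate}
\item[(a)] Every vertex of $D$ has exactly one killer, and exactly one of the
two lies in $C$.
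\item[(b)] No killer belongs to $D$. Indeed, once a node kills, all its
neighbors are dead, so neither it nor its twin can be killed.
\item[(c)] If $uv\in E$, $u\in C$ and $v\notin C$, then
$\Pr[v\text{ kills }u\mid C]=2\Pr[u\text{ kills }v\mid C]$. This is
Lemma~\ref{lem:sym}, added over the edges $u_0v_1$ and $u_0v_2$.
\end{enumerate}
The quantity that we estimate is
\[
W=\E|C|+\E|D|.
\]

\subsection{Sublinear Time Implementation}

Algorithm~\ref{alg:alive} simulates any elimination process locally. By
induction on the number of rings before $t$, the call $\Alive(v,t)$ tells
whether $v$ is alive just before time $t$. We refer to it as a \emph{call at
$v$}. Answers are not cached.

\begin{algorithm}[ht]
\caption{$\Alive(v,t)$}\label{alg:alive}
\DontPrintSemicolon
\lIf{$v\notin A$}{\Return false}
\For{each ring of an arc $u\to v$ at a time $s<t$, in increasing order of $s$}{
  \lIf{$\Alive(u,s)$}{\Return false}
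}
\Return true\;
\end{algorithm}

We test whether $v\in C$ by calling $\Alive(v,T)$ for Phase~1. To
\emph{inspect} a node $v_i$ of $H$ is to perform this test and read the row of
$v$. An inspection reveals whether $v_i\in A$ and lists the neighbors of $v_i$
in $H$.

Algorithm~\ref{alg:trial} runs Phase~2 explicitly up to time $\tau=1/\sqrt n$
and locally afterwards. Each trial uses fresh clocks for both phases. Rings are
generated on demand. They are stored, together with the marks, in search trees
that start empty, so a trial needs no initialization.

\begin{algorithm}[ht]
\caption{One Trial}\label{alg:trial}
\DontPrintSemicolon
\For{each ring of Phase 2 in $[0,\tau]$, in order, say at node $q$}{
  \lIf{$q$ is unmarked}{inspect $q$, and if $q\in A$, mark all its neighbors}
}
Pick $v\in V$ uniformly at random and test whether $v\in C$.\;
Let $p=v_0$ if $v\in C$, and $p=v_1$ otherwise.\;
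If $p$ is marked, then $v\in D$. Otherwise, call $\Alive(p,T)$ on the subgraph
of $H$ induced by the unmarked nodes, using only the rings after $\tau$. Then
$v\in D$ exactly when the answer is false.\label{line:local}\;
\Return $\one[v\in C]+\one[v\in D]$\;
\end{algorithm}

During the loop, a node is alive exactly when it is in $A$ and unmarked. Marked
nodes never kill again, so deleting them does not affect the rest of Phase~2.
Thus line~\ref{line:local} is correct, and a trial returns a value in
$\{0,1,2\}$ with mean $W/n$.

\subsection{Analysis of the Approximation Ratio}

\begin{lemma}\label{lem:lower}
$W\ge2(1-\eps)^2\mu$.
\end{lemma}
\begin{proof}
Consider an edge $uv$ of a fixed maximum matching. By Lemma~\ref{lem:sym}, it
has an endpoint in $C$ with probability at least $1-\eps$. If only one
endpoint, say $u$, lies in $C$, then $u_0$ and $v_1$ are adjacent nodes of $A$.
In that case $u$ or $v$ lies in $D$ with conditional probability at least
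$1-\eps$. So $|C\cap\{u,v\}|+|D\cap\{u,v\}|\ge2$ with probability at least
$(1-\eps)^2$. Sum over the matching.
\end{proof}

\begin{lemma}\label{lem:upper}
$W\le\frac72\mu$.
\end{lemma}
\begin{proof}
For each edge $uv$, define
\[
x_{uv}=\Pr[u\text{ kills }v\text{ in Phase 1}],\qquad
y^C_{uv}=\tfrac13\Pr[\text{one of $u,v$ kills the other in Phase 2}\mid C].
\]
By Lemma~\ref{lem:sym}, $x_{uv}$ does not depend on the order of $u$ and $v$.
Let $z=\frac12x+\E y^C$. We show that both $x$ and $z$ satisfy the hypotheses
of Proposition~\ref{prop:edmonds}. Since $|x|=\frac12\E|C|$ and
$|z|=\frac14\E|C|+\frac13\E|D|$, this gives
\[
W=\tfrac12|x|+3|z|\le\tfrac72\mu .
\]
By (a) and (c), $y^C$ vanishes outside the cut $(C,V\setminus C)$, and on the
cut we have
\begin{equation}\label{eq:y}
y^C_{uv}=\Pr[u\text{ kills }v\mid C]=\tfrac12\Pr[v\text{ kills }u\mid C]
\qquad(u\in C,\ v\notin C).
\end{equation}

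\emph{Degree constraints.} A vertex has at most one killer in each phase. Hence
$x(v)=\Pr[v\in C]\le1$. By \eqref{eq:y}, $y^C(v)$ is at most $\frac12$ if
$v\in C$, and at most $1$ otherwise. Therefore
\[
z(v)\le\tfrac12\Pr[v\in C]+\tfrac12\Pr[v\in C]+\Pr[v\notin C]=1 .
\]

\emph{Odd-set constraints.} Fix $S$ with $|S|\ge3$, and let $s=|S\cap C|$. Let
$\gamma$ count the vertices of $S$ that are killed by a vertex of $S$ in
Phase~1. Then $2x(S)=\E\gamma$. If all of $S$ is killed, the last vertex to die
has its killer outside $S$. So $\gamma\le|S|-1$, which settles $x$.

We also have $\gamma\le s$, so $2z(S)\le\E[s/2+2y^C(S)]$. It remains to prove,
for every fixed $C$, that
\begin{equation}\label{eq:odd}
s/2+2y^C(S)\le|S|-1 .
\end{equation}
Let $\alpha$ and $\beta$ count the vertices of $S\cap C$ and of $S\setminus C$,
respectively, that are killed by a vertex of $S$ in Phase~2. Then
$\alpha\le s$ and $\beta\le|S|-s$, and \eqref{eq:y} gives
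\[
y^C(S)=\tfrac12\E[\alpha\mid C]=\E[\beta\mid C].
\]
If $s\le1$, the left side of \eqref{eq:odd} is
$s/2+\E[\alpha\mid C]\le3/2<|S|-1$. If $s\ge2$, write it as
$\E[s/2+\alpha/2+\beta\mid C]$ and bound each outcome.
\begin{itemize}
\item If $\alpha=0$, the value is at most $s/2+(|S|-s)\le|S|-1$.
\item If $\alpha>0$, some vertex of $S\setminus C$ is a killer. By (b),
$\beta\le|S|-s-1$, so the value is at most $s+(|S|-s-1)=|S|-1$.\qedhere
\end{itemize}
\end{proof}

As $\eps\to0$, Lemma~\ref{lem:lower} is tight for a single edge and
Lemma~\ref{lem:upper} is tight for a triangle.

\subsection{Running Time Analysis}

The next lemma holds for every elimination process, with private or shared
clocks.

\begin{lemma}\label{lem:calls}
Let $q$ be a node, alive or dead, with $k$ neighbors in $A$. If we run
$\Alive(v,T)$ once for every node $v$, then the expected total number of calls
at $q$ is at most $1+Tk$.
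\end{lemma}
\begin{proof}
Reveal the rings one at a time, and let $N$ be the number of clocks. For a time
$t$ just after the latest ring, let $c(v)$ be the number of calls at $q$ in the
execution of $\Alive(v,t)$, counting the initial call. Let $d(v)$ be the number
of alive neighbors of $v$ at that time. Let $P$ be the set of arcs $u\to v$
with $v$ alive, and put
\[
\Psi=\sum_u c(u)\,d(u)=\sum_{(u\to v)\in P}c(u).
\]
Before the first ring, $\sum_v c(v)=1$ and $\Psi=k$.

Condition on the past, and use primes for values after the next ring. If an arc
$u\to v$ of $P$ rings, then the execution at $v$ gains one recursive call, at
$u$, and so $c'(v)=c(v)+c(u)$. In all other cases $c'(v)=c(v)$. Each arc rings
with probability $1/N$, so
\begin{equation}\label{eq:growth}
\E\sum_v\bigl(c'(v)-c(v)\bigr)=\Psi/N .
\end{equation}
Since $c'\ge c$ and $d'\le d$,
\[
\Psi'-\Psi\le\sum_v\bigl(c'(v)-c(v)\bigr)d(v)-\sum_u c(u)\bigl(d(u)-d'(u)\bigr).
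\]
The first sum has expectation $\frac1N\sum_{(u\to v)\in P}c(u)d(v)$. So does
the second, because an alive node $v$ is killed with probability exactly
$d(v)/N$. Hence $\E\Psi'\le\Psi$.

It follows that $\E\Psi\le k$ after any fixed number of rings. By
\eqref{eq:growth}, $\E\sum_v c(v)\le1+jk/N$ after $j$ rings. The total number
of rings has mean $NT$ and is independent of which clocks ring, which proves
the lemma.
\end{proof}

\begin{lemma}\label{lem:first}
Testing whether $v\in C$ takes $\Ot(\kappa(v))$ time, where the numbers
$\kappa(v)\ge1$ depend only on the clocks of Phase~1 and satisfy
$\E\sum_{v\in V}\kappa(v)\le(1+T)n\lambda$.
\end{lemma}
\begin{proof}
For each blank cell in the row of a vertex $v$, attach to $v$ a new leaf that
is dead from the start. This does not change $C$, and the arcs entering $v$ now
correspond to the cells of its row. Their rings form a Poisson process of rate
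$\ell(v)$ in which each ring picks a uniformly random cell. These processes are
independent for different $v$, since the clocks are private. So the next ring
into $v$ is generated with one exponential variable and one query, and is
stored for later calls.

Let $\kappa(v)$ be the total number of calls in the execution of $\Alive(v,T)$.
The test then takes $\Ot(\kappa(v))$ time. The padded graph has at most
$n\lambda$ nodes, and at most $n\lambda$ arcs enter $A=V$. Summing
Lemma~\ref{lem:calls} over all nodes gives the bound.
\end{proof}

\begin{lemma}\label{lem:trial}
A trial takes $\Ot(\lambda\sqrt n)$ expected time.
\end{lemma}
\begin{proof}
The loop of Algorithm~\ref{alg:trial} generates $3\sqrt n$ rings in
expectation, as one Poisson process of rate $3n$. The test of the random vertex
takes $\Ot(\lambda)$ expected time by Lemma~\ref{lem:first}. We implement a
call in line~\ref{line:local} by inspecting its node and merging the rings of
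the unmarked neighbors with a heap. Each ring taken from the heap either ends
the call or starts a recursive call, to which we charge it. Thus all remaining
work is covered by charging $\Ot(\kappa(v)+\ell(v))$ to each inspection of a
copy of $v$.

Fix the clocks of Phase~1, and with them $A$ and $\kappa$. We claim that every
node $q$ of $H$ is inspected $O(T/\sqrt n)$ times in expectation. The loop
contributes at most $\tau=1/\sqrt n$, the expected number of rings of $q$.

For $t\le\tau$, let $h_t$ be the number of alive neighbors of $q$ at time $t$
if $q$ is still unmarked, and let $h_t=0$ otherwise. Then $q$ becomes marked at
rate $h_t$, and $h_t$ never increases. Hence
\[
1\ \ge\ \Pr[q\text{ is marked by time }\tau]
\ =\ \int_0^\tau\E h_t\,dt\ \ge\ \tau\,\E h_\tau ,
\]
so $\E h_\tau\le\sqrt n$. Given the rings up to time $\tau$, the rest of
Phase~2 is an elimination process on the unmarked nodes, with fresh clocks and
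duration less than $T$. Each node is chosen as $p$ with probability at most
$1/n$, independently of these clocks. By Lemma~\ref{lem:calls}, the expected
number of calls at $q$ in line~\ref{line:local} is therefore at most
$(1+T\,\E h_\tau)/n=O(T/\sqrt n)$. This proves the claim.

Finally, average over Phase~1. By Lemma~\ref{lem:first}, the expected cost of
the inspections is
\[
\Ot\Bigl(\frac1{\sqrt n}\,\E\sum_{v\in V}\bigl(\kappa(v)+\ell(v)\bigr)\Bigr)
=\Ot(\lambda\sqrt n).\qedhere
\]
\end{proof}

Averaging independent trials completes the algorithm.

\begin{theorem}\label{thm:main}
In either model there is an algorithm that, with probability $1-O(n^{-2})$,
runs in $\Ot(n\sqrt n)$ time and returns $\widetilde\mu\ge0$ with
\[
\bigl(\tfrac47-3\eps\bigr)\mu-\eps\lambda\ \le\ \widetilde\mu\ \le\ \mu .
\]
\end{theorem}
\begin{proof}
Run $r=\lceil18n\ln n/(\eps^2\lambda)\rceil$ independent trials, and let
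$\widehat W$ be $n$ times their average. Return
\[
\widetilde\mu=\max\Bigl\{0,\ \tfrac27\bigl((1-\eps)\widehat W-\eps\lambda\bigr)\Bigr\}.
\]
Apply Proposition~\ref{prop:chernoff} to half the sum of the trials, with
$B=r(W+\lambda)/(2n)$. Except with probability $2n^{-3}$, it gives
$|\widehat W-W|\le\eps(W+\lambda)$, and therefore
\[
(1-\eps)^2W-2\eps\lambda\ \le\ (1-\eps)\widehat W-\eps\lambda\ \le\ W .
\]
Lemma~\ref{lem:upper} now gives $\widetilde\mu\le\mu$, and
Lemma~\ref{lem:lower} gives
$\widetilde\mu\ge\frac47(1-\eps)^4\mu-\eps\lambda
\ge(\frac47-3\eps)\mu-\eps\lambda$.

Since $\lambda\le n+1$, we have $r=\Ot(n/\lambda)$. By Lemma~\ref{lem:trial},
the expected running time is $\Ot(n\sqrt n)$. To make this bound hold with high
probability, interleave $\lceil2\log_2n\rceil$ independent copies and return
the first answer. By Markov's inequality, some copy finishes within twice the
expected time, except with probability $n^{-2}$. By a union bound, all copies
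are accurate, except with probability $O(n^{-3}\log n)$.
\end{proof}

Increasing the constants in $r$ and in the number of copies reduces the failure
probability to any inverse polynomial.

\section{Multiplicative Approximation}\label{sec:mult}

\begin{proof}[Proof of Theorem~\ref{thm:list}]
Apply Theorem~\ref{thm:main} with $\eps=\min\{\delta/8,1/10\}$. If $\mu=0$,
then $\widetilde\mu=0$, so assume $\mu\ge1$. The $2\mu$ endpoints of a maximum
matching cover all edges, so $|E|\le2\mu n$. In the list model this gives
$\lambda=1+2|E|/n\le5\mu$. Hence
$\widetilde\mu\ge(\frac47-8\eps)\mu\ge(\frac47-\delta)\mu$.
\end{proof}

\section{Algorithm with Access to the Adjacency Matrix}\label{sec:matrix}

\begin{proof}[Proof of Theorem~\ref{thm:matrix}]
Apply Theorem~\ref{thm:main} with $\eps=1/(10\log_2n)$. Here $\lambda=n+1$ and
$\mu\le n/2$, so $\widetilde\mu\ge\frac47\mu-O(n/\log n)$.
\end{proof}

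\end{document}
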